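\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\esssup}{\operatorname{esssup}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\1}{\mathbf 1}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\renewcommand{\refname}{Bibliography}

\begin{document}
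\title[Quenched moments and the Kesten--Stigum threshold]{Quenched moments and the Kesten--Stigum threshold for branching random walks\\ in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We consider a branching random walk on $\Z^d$ whose killing and branching rates form a bounded i.i.d.~field. We ask when the population $\eta(t)$ is of the order of its quenched mean $m_1(t)$, the total mass of the parabolic Anderson model. The answer is expressed through the Lyapunov exponents of the potential. In every dimension and for every distribution we find the critical exponent $p_c$ that separates bounded from unbounded quenched moments of $\eta(t)/m_1(t)$. We have $p_c>1$ precisely when the top $a$ of the potential exceeds an explicit threshold $a^*$. In this case, almost surely on survival, $\eta(t)/m_1(t)$ stays bounded away from zero and infinity, and the population and its mean concentrate on the same sets.

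The threshold is sharp for every distribution in $d=1$, including the critical case, and for generic distributions without an atom at the top in every dimension. For the latter, if $a<a^*$, the population falls short of its mean by a factor $\exp(-t^{1-o(1)})$ at arbitrarily late times. For unbounded branching rates the ratio always tends to zero.
\end{quote}

\section{Introduction}

\noindent Populations that migrate and reproduce in a disordered medium are mostly studied through their moments. For a {\it branching random walk in random environment (BRWRE)} on $\Z^d$ with i.i.d.~rates, the first moment solves the parabolic Anderson model, whose long-time behaviour is known in great detail \cite{GM90,GM98,BK01,BKS18,K20}. It is intermittent: the expected mass sits on small islands, far from the origin, where the rates are exceptionally favourable. This makes the first moment a doubtful guide to the population, since the paths that reach these islands may be too rare to be taken by any actual particle.

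To our knowledge, the existing comparisons of population and mean in a static i.i.d.~medium are all on the logarithmic scale. Exponential growth rates were obtained in \cite{GH92,CP07}. For branching processes among obstacles, Engl\"ander \cite{E08} and \"Oz \cite{O21,O25} showed that the second term of the logarithm of the population also agrees with that of the mean; the distribution of the population size is posed as a problem in \cite{E05}. For Pareto rates, Ortgiese and Roberts \cite{OR16} found that population and mean differ already in the leading order. Higher moments were studied in \cite{ABMY00,GKS13}. G\"un, K\"onig and Sekulovi\'c \cite{GKS13} proved, for a large class of potentials, that after averaging over the medium the $n$-th moment agrees with the $n$-th power of the first up to a factor $\e^{o(t)}$. Theorems of Kesten--Stigum type, which compare population and mean up to a bounded factor, are available when the medium is renewed in time \cite{Y08}, or when the mean semigroup has a ground state \cite{EHK10}. Neither is the case here.

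The aim of this paper is to make the comparison in a fixed medium and up to bounded factors, for the population itself and for all its moments. We find that it is decided by the speed at which the first moment travels to its island.

\subsection{Branching random walk in random environment}

We use the model and the notation of \cite{GKS13}. The environment $\Xi=(\xi_0,\xi_2)$ assigns to each $y\in\Z^d$ a killing rate $\xi_0(y)\ge0$ and a branching rate $\xi_2(y)\ge0$. The pairs $(\xi_0(y),\xi_2(y))$ are i.i.d.~under $\Prob$, with expectation $\langle\cdot\rangle$. Given $\Xi$, particles move independently with generator $\kappa\Delta$, where $\kappa>0$ and $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$. A particle at $y$ dies at rate $\xi_0(y)$ and splits into two at rate $\xi_2(y)$. We write $P_x,E_x$ for this process started with one particle at $x$, and $(\Fcal_t)$ for its filtration. We write $\P_x,\E_x$ for a single walk $X$ with generator $\kappa\Delta$, and $H_A$ for its hitting time of a set or site $A$.

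Let $\eta(t,y)$, $\eta(t,A)$ and $\eta(t)$ be the number of particles at time $t$ at $y$, in $A$ and in $\Z^d$, respectively. The quenched moments are
$$
m_p(t,x)=E_x[\eta(t)^p]\quad(p>0),\qquad m_1(t,x,y)=E_x[\eta(t,y)],
$$
and we put
$$
\xi=\xi_2-\xi_0,\qquad a=\esssup\xi(0),\qquad V=a-\xi\ge0 .
$$
The following is in force unless we say otherwise.

\begin{Assumption}\label{ass}
The rates $\xi_0(0)$ and $\xi_2(0)$ are bounded, $\xi(0)$ is not almost surely constant, and $a>0$.
\end{Assumption}

No regularity of the tails is required. We think of the law of $V(0)$ as fixed and of $a$ as a parameter. The choice $\xi_2=a$, $\xi_0=V$ shows that every $a>0$ can occur.

\subsection{Connection with the parabolic Anderson model}

The first moment is the kernel of $\e^{t\Acal}$, where $\Acal=\kappa\Delta+\xi$. By the Feynman--Kac formula,
\begin{equation}\label{FK}
m_1(t,x,y)=\e^{at}w(t,x,y),\qquad w(t,x,y)=\E_x\big[\e^{-\int_0^tV(X_s)\d s};\,X_t=y\big].
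\end{equation}
We put $w(t,x)=\sum_yw(t,x,y)$, and we write $\pi_t=m_1(t,0,\cdot)/m_1(t,0)$ for the normalised solution. From now on $\int_0^tU$ stands for $\int_0^tU(X_s)\d s$.

Let $\Hcal$ be the set of positive solutions of $\Acal h=ah$ with $h(0)=1$. It is compact under pointwise convergence. Each $h\in\Hcal$ defines a nonnegative martingale
$$
W_t(h)=\e^{-at}\sum_{y}h(y)\eta(t,y).
$$

For a bounded i.i.d.~potential $U\ge0$ that is not identically zero, let
$$
e[U](x,y)=\E_x\big[\e^{-\int_0^{H_y}U};\,H_y<\infty\big].
$$
Zerner's shape theorem \cite{Z98} (see also \cite[Theorem A]{F07}) provides a deterministic norm $\alpha[U]$ on $\R^d$, the {\it Lyapunov exponent}, such that almost surely
\begin{equation}\label{shape}
-\log e[U](0,y)=\alpha[U](y)+o(|y|),\qquad |y|\to\infty .
\end{equation}
(The theorem is stated in discrete time. Integrating out the holding times turns $U$ into the discrete-time potential $\log(1+U/(2d\kappa))$.) For $\lambda\ge0$ we abbreviate $e_\lambda=e[V+\lambda]$ and $\alpha_\lambda=\alpha[V+\lambda]$. The function $\lambda\mapsto\alpha_\lambda(x)$ is concave, and we denote its right derivative at zero by $\alpha_0'(x)$. Define
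\begin{equation}\label{astar}
a^*=\max_{x\ne0}\frac{\alpha_0(x)}{\alpha_0'(x)},\qquad
p_c=\sup\big\{p\ge1\colon \alpha_{(p-1)a}(x)\ge p\,\alpha_0(x)\text{ for all }x\big\}.
\end{equation}
The threshold $a^*$ depends only on $d$, $\kappa$ and the law of $V(0)$. We will see that $0<a^*<\infty$, that $p_c<\infty$, and that $p_c>1$ if and only if $a>a^*$.

\subsection{The population and its moments}

Above the threshold, the parabolic Anderson model gives both the size and the location of the population.

\begin{theorem}[Kesten--Stigum theorem]\label{thmKS}Let $d\ge1$ and $a>a^*$. For almost every $\Xi$ there are functions $h_t\in\Hcal$ such that the following hold $P_0$-almost surely.
\begin{enumerate}
\item[(i)] $W_t(h)$ converges to a limit $W(h)$, uniformly in $h\in\Hcal$, and
$$
\frac{\eta(t)}{m_1(t,0)}-W(h_t)\longrightarrow0,\qquad t\to\infty .
$$
\item[(ii)] On survival, $\min_{\Hcal}W>0$. In particular,
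$$
0<\liminf_{t\to\infty}\frac{\eta(t)}{m_1(t,0)}\le\limsup_{t\to\infty}\frac{\eta(t)}{m_1(t,0)}<\infty .
$$
\item[(iii)] On survival, for all sequences $t_n\to\infty$ and $A_n\subset\Z^d$,
$$
\eta(t_n,A_n)/\eta(t_n)\to0\quad\Longleftrightarrow\quad\pi_{t_n}(A_n)\to0 .
$$
\end{enumerate}
\end{theorem}

The second result is the quenched counterpart of the moment asymptotics of \cite{GKS13}.

\begin{theorem}[Critical moment exponent]\label{thmMom}
Let $d\ge1$. For almost every $\Xi$ the following hold.
\begin{enumerate}
\item[(i)] If $1<p<p_c$, then $E_0\big[\sup_{t\ge0}(\eta(t)/m_1(t,0))^p\big]<\infty$. In particular, $m_p(t,0)/m_1(t,0)^p$ is bounded.
\item[(ii)] If $p>p_c$, then
$$
\limsup_{t\to\infty}\frac{(\log t)^5}{t}\log\frac{m_p(t,0)}{m_1(t,0)^p}=\infty .
$$
\end{enumerate}
\end{theorem}

For the converse of Theorem~\ref{thmKS} in $d\ge2$ we must exclude a kink of the Lyapunov exponent. For $\delta>0$ let $\chi_\delta=\1\{V>\delta\}$ and
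$$
T_\delta^\pm=\inf_{x\ne0}\ \frac{{\rm d}^\pm}{{\rm d}\lambda}\log\alpha[V+\lambda\chi_\delta](x)\Big|_{\lambda=0}.
$$
These right and left derivatives exist by concavity.

\begin{definition}
The law of $V(0)$ is {\it regular} if it has no atom at zero and $T_\delta^-=T_\delta^+$ for arbitrarily small $\delta>0$.
\end{definition}

\begin{theorem}[Sharpness of the threshold]\label{thmSharp}
For almost every $\Xi$ the following hold.
\begin{enumerate}
\item[(i)] If $d=1$ and $a\le a^*$, then $\eta(t)/m_1(t,0)\to0$ in $P_0$-probability.
\item[(ii)] If $d\ge1$, the law of $V(0)$ is regular and $a<a^*$, then there are times $t_n\to\infty$ such that, $P_0$-almost surely for all large $n$,
\begin{equation}\label{deficit}
\eta(t_n)\le m_1(t_n,0)\exp\big(-t_n/(\log t_n)^9\big).
\end{equation}
\item[(iii)] The conclusion of (ii) holds without regularity if $a<a_0$, where $a_0>0$ depends only on $d$, $\kappa$ and the law of $V(0)$.
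\end{enumerate}
\end{theorem}

Unbounded potentials, such as the double-exponential ones of \cite{GKS13}, are always on the degenerate side.

\begin{prop}\label{propUnb}
In place of Assumption~\ref{ass}, let $\xi_0(0)$ be bounded and let $\xi_2(0)$ be unbounded with $\langle\xi_2(0)^d\rangle<\infty$. Then, for almost every $\Xi$, $\eta(t)/m_1(t,0)\to0$ in $P_0$-probability.
\end{prop}

\subsection{Regular laws and explicit formulas}

Every law without an atom at zero becomes regular after an arbitrarily small random perturbation.

\begin{prop}\label{propGen}
Suppose that $V(0)$ has no atom at zero. Let $\delta_k\downarrow0$, and let $b_k>0$ be summable. For Lebesgue-almost every $\theta\in[0,1]^\N$, the potential $V_\theta=V+\sum_kb_k\theta_k\1\{V>\delta_k\}$ has a regular law.
\end{prop}

\begin{proof}
We have $V_\theta=\phi(V)$, where $\phi$ is strictly increasing and $\phi(0+)=0$. So $V_\theta(0)$ has essential infimum zero and no atom there, and $\{V>\delta_k\}=\{V_\theta>\phi(\delta_k)\}$ with $\phi(\delta_k)\downarrow0$. Fix $k$ and all coordinates other than $s=\theta_k$. Let $T^\pm(s)$ be the quantities $T^\pm_{\phi(\delta_k)}$ for $V_\theta$. By H\"older's inequality $s\mapsto\alpha[V_\theta](x)$ is concave, and hence so is its logarithm. Therefore $0\le T^+(s)\le T^-(s)\le T^+(s')<\infty$ for $s'<s$. It follows that $T^+(s)=T^-(s)$ for all but countably many $s$. Now apply Fubini's theorem.
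\end{proof}

In $d=1$ the Thouless formula reads $\alpha_\lambda(1)=\int\log((u+\lambda)/\kappa)\,N({\rm d}u)$, where $N$ is the density of states of $-\kappa\Delta+V$. So the population is of the order of its mean if and only if
$$
a\int u^{-1}\,N({\rm d}u)>\int\log(u/\kappa)\,N({\rm d}u).
$$
In any dimension, \cite{KMZ11} gives $\sqrt\kappa\,\alpha[U](x)\to\langle U(0)\rangle^{1/2}\|x\|_2$ as $\kappa\to\infty$. Inserting this into \eqref{astar} yields
$$
\lim_{\kappa\to\infty}p_c=\max\Big\{1,\ \frac{\langle\xi(0)\rangle}{a-\langle\xi(0)\rangle}\Big\}.
$$
In particular, Theorem~\ref{thmKS} applies for all large $\kappa$ whenever $\esssup\xi(0)<2\langle\xi(0)\rangle$.

\subsection{Discussion}

The expectation in \eqref{FK} is carried by paths that run to a remote island $y$ and stay there. The crossing has weight $\e^{-\alpha_0(y)}$ and should take time about $\alpha_0'(y)$. The expected number of particles that make it is then $\exp(a\alpha_0'(y)-\alpha_0(y))$. If $a>a^*$, this is large in every direction, and the mean is realised by actual particles. If $a<a^*$, it is small in some direction, and the mean is misleading whenever the island lies there. In $d=1$, the inequality $a>a^*$ is the condition $v_0>v_c$ under which \v Cern\'y and Drewitz \cite{CD20} studied the rightmost particle.

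Most of the work goes into the converse statements. We have to show, for an arbitrary distribution, that the island does lie in a prescribed direction infinitely often. We also have to control the journey to it, on which the effective potential is $V$ minus the principal eigenvalue of the island. This potential has no sign and is nearly resonant with other islands along the way. We treat it by erasing loops, at scales at which near-resonances are rare.

Several ingredients are borrowed. Uniform convergence of additive martingales goes back to Biggins \cite{B92}, and the criterion for their degeneracy in Section~\ref{secOne} is a form of the spine argument of \cite{L97}. Lattice animals were used to bound crossing times by Sznitman \cite{S95}. Reading off a travel time from the derivative of a concave exponent is classical in first-passage percolation; see \cite{KRS23}.

Some cases remain open. We do not treat $p=p_c$, nor the behaviour of $\eta(t)/m_1(t,0)$ at $a=a^*$ when $d\ge2$. In $d\ge2$ we prove regularity only generically, and not for any named distribution. For other laws, Bernoulli laws among them, Theorems~\ref{thmKS} and~\ref{thmMom} hold in full, but we prove \eqref{deficit} only for $a<a_0$. Finally, we expect that the restriction to a sequence of times in \eqref{deficit} is necessary in $d\ge2$, since $\alpha_0/\alpha_0'$ should depend on the direction.

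Section~\ref{secPrelim} contains preliminary estimates. Theorems~\ref{thmKS} and~\ref{thmMom}(i) are proved in Section~\ref{secKS}. Section~\ref{secIsland} describes the route to the island, and Section~\ref{secConv} derives the remaining results.

\section{Preliminary estimates}\label{secPrelim}

\noindent We write $|\cdot|$ for the maximum norm and $B_R(x)$ for the lattice ball of radius $R$ around $x$. The positive constants $c,C$ may change from line to line. The function $w(t,x)$ decreases in $t$. The strong Markov property gives, for $h\in\Hcal$ and $\lambda\ge0$,
\begin{equation}\label{harnack}
\begin{gathered}
w(t,x)\ge e_0(x,y)w(t,y),\qquad h(x)\ge e_0(x,y)h(y),\\
e_\lambda(x,z)\ge e_\lambda(x,y)e_\lambda(y,z),\qquad w(t,x,y)\le\e^{\lambda t}e_\lambda(x,y).
\end{gathered}
\end{equation}
Since $V$ is bounded, we also have $e_\lambda(x,y)\ge\e^{-C|x-y|}$ and $w(t+1,x)\ge c\,w(t,x)$.

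\subsection{The critical parameters}

\begin{lemma}\label{lemExp}
Both $a^*$ and $p_c$ are finite, and $p_c>1$ if and only if $a>a^*$. If $1<p<p_c$, then there is $\lambda<(p-1)a$ such that $\alpha_\lambda(x)>p\,\alpha_0(x)$ for all $x\ne0$.
\end{lemma}

\begin{proof}
The quantity $e_\lambda(0,y)$ is a sum, over lattice paths with at least $|y|$ steps, of products of factors $\kappa/(b+\lambda)$. Here $b=2d\kappa+V(\cdot)$ ranges over a compact subset of $(0,\infty)$. Hence $\alpha_1\ge\alpha_0+c|\cdot|$ and $\alpha_\lambda\le C|\cdot|\log(2+\lambda)$. For fixed $\lambda>0$ and $\theta\in(0,1)$, we have $(b+\theta\lambda)^{-1}\le\e^{-c}(b+\lambda)^{-\theta}b^{\theta-1}$ uniformly in $b$. By H\"older's inequality,
$$
\alpha_{\theta\lambda}(x)\ge\theta\alpha_\lambda(x)+(1-\theta)\alpha_0(x)+c|x| .
$$
Therefore
$$
q(\lambda)=\min_{x\ne0}\frac{\alpha_\lambda(x)-\alpha_0(x)}{\lambda\,\alpha_0(x)}
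$$
is strictly decreasing, with $q(1)>0$ and $q(\infty)=0$. The quotients are continuous on the unit sphere and increase to $\alpha_0'/\alpha_0$ as $\lambda\downarrow0$. By compactness, the maximum in \eqref{astar} is attained and $q(0+)=1/a^*$.

For $p>1$, the condition in the definition of $p_c$ reads $q((p-1)a)\ge1/a$. This proves the first sentence. If $1<p<p_c$, then $q((p-1)a)>1/a$. For $\lambda$ slightly less than $(p-1)a$ we get $\alpha_\lambda\ge(1+\lambda q((p-1)a))\alpha_0>p\alpha_0$.
\end{proof}

\subsection{A ratio limit theorem}

\begin{lemma}\label{lemRatio}
Under Assumption~\ref{ass}, or under the hypotheses of Proposition~\ref{propUnb} with $a=\infty$, the following hold almost surely for all $x\in\Z^d$ and $s>0$. As $t\to\infty$, we have $\frac1t\log m_1(t,x,x)\to a$ and
\begin{equation}\label{ratio}
\sum_y\big|m_1(t-s,x,y)-\e^{-as}m_1(t,x,y)\big|=o\big(m_1(t,x)\big).
\end{equation}
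\end{lemma}

\begin{proof}
In the unbounded case, the condition $\langle\xi_2(0)^d\rangle<\infty$ makes $m_1$ finite, even without killing \cite{GM90}. For any $a'<a$, some box containing $x$ has a principal Dirichlet eigenvalue of $\Acal$ larger than $a'$. Together with $m_1(t,x)\le\e^{at}$, this gives the first claim.

Let $b=2d\kappa+\|\xi_0\|_\infty$. The matrix $\Acal+b$ has nonnegative entries, and
$$
\e^{bt}m_1(t,x,y)=\sum_{n\ge0}\frac{t^n}{n!}(\Acal+b)^n(x,y).
$$
Let $\nu_t$ be the probability measure on pairs $(n,y)$ that is proportional to these terms. The left side of \eqref{ratio}, divided by $m_1(t,x)$, is at most $\nu_t[\,|\e^{bs}(1-s/t)^n-\e^{-as}|\,]$. So it suffices to show that $n/t\to a+b$ in $\nu_t$-probability.

For $\theta>0$ we have $\nu_t[\theta^n]=\e^{b(\theta-1)t}m_1(\theta t,x)/m_1(t,x)$. If $a<\infty$, this equals $\exp((a+b)(\theta-1)t+o(t))$, and the exponential Chebyshev inequality applies. If $a=\infty$, then $\nu_t[2^{-n}]\le1/m_1(t/2,x,x)$, which decays faster than any exponential.
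\end{proof}

We return to Assumption~\ref{ass}. By \eqref{harnack}, the functions $m_1(t,\cdot)/m_1(t,0)$ are relatively compact under pointwise convergence, with positive limit points. Divide the identity
$$
m_1(t,\cdot)-m_1(t-1,\cdot)=\int_0^1\Acal m_1(t-s,\cdot)\d s
$$
by $m_1(t,0)$ and use \eqref{ratio}. This shows that every limit point lies in $\Hcal$. We can therefore choose $h_t\in\Hcal$ with $m_1(t,z)/m_1(t,0)-h_t(z)\to0$ for each $z$. The population at time $s$ is finite, so \eqref{ratio} gives, for every fixed $s$,
\begin{equation}\label{condmean}
\frac{E_0[\eta(t)\,|\,\Fcal_s]}{m_1(t,0)}-W_s(h_t)\longrightarrow0\qquad P_0\text{-almost surely as }t\to\infty .
\end{equation}

\subsection{Lattice animals and survival}

An {\it animal} is a finite connected set $\gamma\subset\Z^d$ that contains the origin. The next bound is a simple version of standard estimates for greedy animals \cite{M02}.

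\begin{lemma}\label{lemAnimal}
Let $R\ge1$, and let $A$ be an event of probability $q$ that depends only on $\Xi$ in $B_R(0)$. Let $A(x)$ be its shift by $x$. Then
$$
\Big\langle\sup_\gamma\frac1{|\gamma|}\sum_{x\in\gamma}\1_{A(x)}\Big\rangle\le CR^dq^{1/(2d)},
$$
where the supremum is over all animals and $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Split $\Z^d$ into $(2R+1)^d$ sublattices, on each of which the events are independent. It then suffices to prove the bound $Cq^{1/(2d)}$ when sites are marked independently with probability at most $q$, and $q$ is small. Tile $\Z^d$ with cubes of side $L=\lfloor q^{-1/(2d)}\rfloor$. An animal $\gamma$ meets a connected family of $n\le C(1+|\gamma|/L)$ cubes, which includes the cube of the origin. There are at most $C^n$ such families of size $n$. Each contains $n$ or more marks with probability at most $\binom{nL^d}nq^n\le(\e q^{1/2})^n$.

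Hence, outside an event of probability $Cq^{1/2}$, every such family has fewer marks than cubes, and $B_L(0)$ has no mark. Then the fraction of marked sites in $\gamma$ is zero if $|\gamma|\le L$, and at most $C/L$ otherwise.
\end{proof}

For a field $F\ge0$ that is a shift-covariant function of $\Xi$, let
$$
\av(F)=\limsup_{|\gamma|\to\infty}\frac1{|\gamma|}\sum_{x\in\gamma}F(x),
$$
with $\gamma$ running over animals. This quantity is shift invariant, hence almost surely constant. It is therefore bounded by the expectation of the supremum over $\gamma$.

\begin{lemma}\label{lemSurv}
For almost every $\Xi$, $P_0$-almost surely on survival, $\sup_s\eta(s,0)=\infty$.
\end{lemma}

\begin{proof}
Since $a>0$, there are $b_2>b_0\ge0$ with $\Prob(\xi_2(0)\ge b_2,\ \xi_0(0)\le b_0)>0$. Fix $L$ so large that the process with constant rates $b_0,b_2$, killed outside a cube of side $L$, is supercritical. Call a cube of side $L$ a {\it seed} if $\xi_2\ge b_2$ and $\xi_0\le b_0$ on it. A site is at distance more than $R$ from all seeds with probability at most $C\e^{-cR^d}$. By Lemma~\ref{lemAnimal}, we can fix $R$ so that these sites form only finite clusters.

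Let $\mathcal U=\{\sup_s\eta(s,0)=\infty\}$. If the number of particles in some seed tends to infinity, then $\mathcal U$ occurs almost surely. Hence $P_y(\mathcal U)$ is positive for all $y$, and it is bounded away from zero within distance $R$ of the seeds. By L\'evy's zero-one law, $P_0(\mathcal U\,|\,\Fcal_s)\to0$ on $\mathcal U^{\rm c}$. This conditional probability is at least $P_y(\mathcal U)$ for every site $y$ occupied at time $s$. So on $\mathcal U^{\rm c}$ the population is eventually confined to finitely many of the finite clusters. There, too, $P_y(\mathcal U)$ is bounded away from zero, so the population dies out.
\end{proof}

\section{Proof of the Kesten--Stigum theorem}\label{secKS}

\noindent In this section $a>a^*$, the environment is fixed outside a null set, and constants may depend on it. We bound the difference between the population and its conditional mean by one random series that does not depend on $t$.

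\subsection{A pathwise bound}

For $z\in\Z^d$, the process
$$
M_s(z)=\eta(s,z)-\int_0^s(\Acal\eta(u,\cdot))(z)\d u
$$
is a martingale. Its jumps have size one and occur at rate at most $C\sum_{|y-z|\le1}\eta(s,y)$. For integers $k\ge0$ and $0\le n\le T\le\infty$ put
$$
M^*(k,z)=\sup_{k\le s\le k+1}|M_s(z)-M_k(z)|,\qquad K(k,z)=\frac{\e^{-ak}}{e_0(0,z)},
$$
$$
\Sigma_n^T=\sum_{k=n}^T\sum_z\frac{K(k,z)M^*(k,z)}{w(k,0,0)},\qquad\Sigma_n=\Sigma_n^\infty .
$$

\begin{lemma}\label{lemPath}
For any finite initial population, all $t\ge n$ and all $h\in\Hcal$,
\begin{align}
\big\|\eta(t,\cdot)-\e^{(t-n)\Acal}\eta(n,\cdot)\big\|_{\ell^1}&\le C\,m_1(t,0)\,\Sigma_n,\label{path1}\\
|W_t(h)-W_n(h)|&\le C\,\Sigma_n.\label{path2}
\end{align}
Moreover, under $P_0$,
\begin{equation}\label{path3}
\eta(t,x)\le\e^{at}e_0(0,x)\big(1+C\,\Sigma_0^{\lfloor t\rfloor}\big).
\end{equation}
\end{lemma}

\begin{proof}
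Let $\phi\colon\Z^d\to\R$ grow at most exponentially, and put $\phi_s=\e^{(t-s)\Acal}\phi$. Since $\Acal$ is symmetric,
$$
\sum_z\phi(z)\eta(t,z)-\sum_z\phi_n(z)\eta(n,z)=\sum_z\int_n^t\phi_s(z)\d M_s(z).
$$
The integrals are Stieltjes integrals, and only finitely many are non-zero. Integrate by parts on each interval $[k,(k+1)\wedge t]$, using $\partial_s\phi_s=-\Acal\phi_s$. The right side is then bounded in modulus by
$$
C\sum_{k=n}^{\lfloor t\rfloor}\sum_z\Phi(k,z)M^*(k,z),\qquad
\Phi(k,z)=\max_{k\le s\le(k+1)\wedge t}\ \max_{|y-z|\le1}|\phi_s(y)| .
$$

If $|\phi|\le1$, then $\Phi(k,z)\le Cm_1(t-k,z)$. By \eqref{harnack},
$$
w(t,0)\ge w(k,0,0)w(t-k,0)\ge w(k,0,0)e_0(0,z)w(t-k,z).
$$
So $\Phi(k,z)\le Cm_1(t,0)K(k,z)/w(k,0,0)$, and \eqref{path1} follows by taking the supremum over $\phi$.

For \eqref{path2} take $\phi=\e^{-at}h$. Then $\phi_s=\e^{-as}h$, so $\Phi\le CK$ by \eqref{harnack}. For \eqref{path3} take $\phi=\delta_x$ and $n=0$, and use $w(t-s,y,x)\le e_0(y,x)\le e_0(0,x)/e_0(0,y)$.
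\end{proof}

\subsection{Moments of the series}

\begin{lemma}\label{lemSigma}
Let $1<p<p_c$. Then $\Sigma_0\in L^p(P_0)$. If $p\le2$ and the process starts with $N$ particles at the origin, then $\|\Sigma_0\|_p\le CN^{1/p}$.
\end{lemma}

\begin{proof}
Put $\bar\eta(k,z)=\int_k^{k+1}\sum_{|y-z|\le1}\eta(s,y)\d s$ and $\bar m(k,z)=E_0[\bar\eta(k,z)]$. Take $\lambda$ from Lemma~\ref{lemExp}. By \eqref{harnack}, $\bar m(k,z)\le C\e^{(a+\lambda)k}e_\lambda(0,z)$. Hence \eqref{shape} gives
\begin{equation}\label{key}
K(k,z)^p\,\bar m(k,z)\le C\e^{-((p-1)a-\lambda)k}\,\frac{e_\lambda(0,z)}{e_0(0,z)^p}\le C\e^{-c(k+|z|)} .
\end{equation}
Also $1/w(k,0,0)=\e^{o(k)}$ by Lemma~\ref{lemRatio}.

Let $p\le2$, and let $J$ be the number of jumps of $M(z)$ in $[k,k+1]$. Since $J$ is an integer, $J^{p/2}\le J$. The Burkholder--Davis--Gundy inequality gives $E[M^*(k,z)^p]\le CE[J]\le CN\bar m(k,z)$. The claim follows from \eqref{key} and Minkowski's inequality.

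Let $p>2$ and $\vartheta=1/(p-1)$. The Burkholder--Rosenthal inequality and H\"older's inequality give, omitting the arguments $(k,z)$,
\begin{equation}\label{ros}
\|M^*\|_p\le C\big(\bar m^{1/p}+\|\bar\eta\|_{p/2}^{1/2}\big)\le C\big(\bar m^{1/p}+\bar m^{\vartheta/2}\|\bar\eta\|_p^{(1-\vartheta)/2}\big).
\end{equation}
For fixed $k$, the norm $\|\bar\eta\|_p$ is bounded in $z$, by comparison with a Yule process, and $\bar m$ decays faster than exponentially in $z$. So $\Gamma_T=1+\|\Sigma_0^T\|_p$ is finite for $T<\infty$. By \eqref{path3}, $\|\bar\eta\|_p\le C\Gamma_T/K$ for $k\le T$. Since $1-(1-\vartheta)/2=p\vartheta/2$, \eqref{ros} becomes
$$
K\|M^*\|_p\le C(K^p\bar m)^{1/p}+C(K^p\bar m)^{\vartheta/2}\,\Gamma_T^{1/2}.
$$
Summing with the help of \eqref{key}, we get $\Gamma_T\le C+C\Gamma_T^{1/2}$, with $C$ independent of $T$. So $\Gamma_T$ is bounded.
\end{proof}

\subsection{Proofs of Theorems~\ref{thmKS} and~\ref{thmMom}(i)}

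By \eqref{path1} with $n=0$, we have $\sup_t\eta(t)/m_1(t,0)\le1+C\Sigma_0$. This and Lemma~\ref{lemSigma} prove Theorem~\ref{thmMom}(i).

Since $p_c>1$, we have $\Sigma_n\to0$ almost surely. By \eqref{path2}, $W_t$ converges uniformly on $\Hcal$, and the limit $W$ is continuous. By \eqref{path1}, \eqref{path2} and \eqref{condmean},
$$
\limsup_{t\to\infty}\Big|\frac{\eta(t)}{m_1(t,0)}-W(h_t)\Big|\le C\Sigma_n\qquad\text{for every }n .
$$
This proves Theorem~\ref{thmKS}(i).

Let $\sigma_N$ be the first time at which there are $N$ particles at the origin. It is finite on survival, by Lemma~\ref{lemSurv}. Apply Lemmas~\ref{lemPath} and~\ref{lemSigma}, with some $p\in(1,2\wedge p_c)$, to the descendants of these $N$ particles. For fixed $\eps\in(0,1)$, their series satisfies $C\Sigma_0\le\eps N$ with conditional probability tending to one as $N\to\infty$. So, almost surely on survival, for each rational $\eps\in(0,1)$ this inequality holds for some $N$. For this $N$,
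$$
\min_{\Hcal}W\ge(1-\eps)N\e^{-a\sigma_N}>0,
$$
which proves (ii). Moreover, by \eqref{path1} and \eqref{ratio}, uniformly in $A\subset\Z^d$,
\begin{equation}\label{contig1}
\frac{\eta(t,A)}{m_1(t,0)}\ge N\e^{-a\sigma_N}\big(\pi_t(A)-\eps-o(1)\big),\qquad t\to\infty .
\end{equation}
In the other direction, \eqref{path1} and the inequality $m_1(n,0,z)m_1(t-n,z,y)\le m_1(t,0,y)$ give, for $t\ge n\ge1$,
\begin{equation}\label{contig2}
\frac{\eta(t,A)}{m_1(t,0)}\le\pi_t(A)\sum_z\frac{\eta(n,z)}{m_1(n,0,z)}+C\Sigma_n .
\end{equation}
Part (iii) follows from (ii), \eqref{contig1} and \eqref{contig2}.\qed

\section{The route to the optimal island}\label{secIsland}

\noindent We now describe the path measure
$$
\Q_t({\rm d}X)=w(t,0)^{-1}\,\e^{-\int_0^tV}\,\P_0({\rm d}X)
$$
at suitable times. Nothing in this section depends on $a$.

\begin{prop}\label{propIsland}
There are a constant $C_0$ and, if $V(0)$ has no atom at zero, numbers $\eps_\delta>0$ with $\eps_\delta\to0$ as $\delta\downarrow0$, which depend only on $d$, $\kappa$ and the law of $V(0)$, such that the following holds.

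Fix $x\in\R^d$ with $\alpha_0(x)=1$, $\eps\in(0,\frac12)$ and $0<\lambda<\delta$. With positive $\Prob$-probability there is a sequence of times $t\to\infty$, each with a number $r$, a site $z$ and a cube $I\ni z$ of side $O((\log t)^3)$, such that
$$
ct/(\log t)^4\le r=o(t),\qquad\alpha_0(z-rx)\le\eps r,
$$
and
\begin{align}
w(t,z)&\ge\e^{\alpha_0(z)-o(r)}w(t,0),\label{isl1}\\
\Q_t(H_I>C_0r)&\le\e^{-ct/(\log t)^8}.\label{isl2}
\end{align}
If $V(0)$ has no atom at zero, then in addition
\begin{equation}\label{isl3}
\Q_t\Big(H_I>\frac{\alpha_0(z)-\alpha[V-\lambda\chi_\delta](z)}{\lambda}+\eps_\delta r\Big)\le\e^{-ct/(\log t)^8}.
\end{equation}
\end{prop}

For a finite set $A$, let $\tau_A$ be the exit time from $A$, and let $\Lambda(A)$ be the smallest Dirichlet eigenvalue of $-\kappa\Delta+V$ in $A$. Define $w_A$ like $w$, for the walk killed at $\tau_A$. Then
\begin{equation}\label{spec}
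w_A(s,y,y)\le\e^{-s\Lambda(A)},\qquad w_A(s,y)\le|A|^{1/2}\e^{-s\Lambda(A)} .
\end{equation}

\subsection{Choice of the scales}

Let $D_j=(-2^{j-1},2^{j-1}]^d\cap\Z^d$, and let $f(j)$ be the smallest median of $\Lambda(D_j)$. Since $V(0)$ has essential infimum zero, $f(j)\downarrow0$. For $2\le j\le i$,
\begin{align}
\Prob\big(\Lambda(D_j)<f(i)\big)&\le2^{-(i-j)d},\label{up}\\
\Prob\big(\Lambda(D_j)\le f(i)+C4^{-j}\big)&\ge c\,2^{-(i-j)d}.\label{low}
\end{align}
Indeed, $D_i$ is the disjoint union of $n=2^{(i-j)d}$ translates of $D_j$, so the probability $q$ in \eqref{up} satisfies $(1-q)^n\ge\frac12$. For \eqref{low}, take a partition of unity $\sum_k\psi_k^2=1$, with bounded overlap, such that each $\psi_k$ is supported in a translate of $D_j$ and $|\nabla\psi_k|\le C2^{-j}$. The quadratic form $\mathcal E$ of $-\kappa\Delta+V$ satisfies the usual localisation bound
$$
\mathcal E(\varphi)\ge\sum_k\mathcal E(\psi_k\varphi)-C4^{-j}\|\varphi\|_2^2 .
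$$
So one of at most $Cn$ fixed translates of $D_j$ has eigenvalue at most $\Lambda(D_i)+C4^{-j}$. A union bound gives \eqref{low}.

The next lemma replaces any regularity assumption on the tails.

\begin{lemma}\label{lemScale}
There are $j_0$ and infinitely many $\ell>j_0$ such that, with $g=f(\ell-1)-f(\ell)$,
\begin{align}
f(j)-f(\ell)&\ge j^{-4},&&j_0\le j<\ell,\label{good1}\\
f(\ell)-f(\ell+i)&\le7g\,2^{i/4},&&i\ge0.\label{good2}
\end{align}
\end{lemma}

\begin{proof}
Fix $v>0$ with $\Prob(V(0)\ge v)>0$. With probability tending to one, every site of $D_j$ is within $Cj$ steps, in the first coordinate direction, of a site where $V\ge v$. The Cauchy--Schwarz inequality along these segments gives $\|\varphi\|_2^2\le Cj^2\mathcal E(\varphi)$ for $\varphi$ supported in $D_j$. Hence $f(j)\ge cj^{-2}$.

Thus $f(j)-j^{-3}$ is positive for $j\ge j_0$ and tends to zero. So infinitely many $k$ minimise it over $\{j_0,\dots,k\}$. For such $k$, if $j_0$ is large enough,
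$$
f(j)-f(k)\ge j^{-3}-k^{-3}\ge j^{-4},\qquad j_0\le j<k .
$$
Let $\ell$ maximise $2^{-i/4}(f(i-1)-f(i))$ over $i\ge k$. Summing a geometric series gives \eqref{good2}. Also $g\ge f(k-1)-f(k)\ge k^{-4}$, which gives \eqref{good1} for $k\le j<\ell$. For $j<k$, use $f(\ell)\le f(k)$.
\end{proof}

We call these $\ell$ {\it good}. Along them, $g\ge\ell^{-4}$ and $g\to0$.

\subsection{Crossings with a negative mass}

Let $A\ni0$ be finite. Let $\Lcal$ be the chronological loop erasure of the path up to time $\tau_A$, and let $|\Lcal|$ be its number of steps. For a functional or event $F$, put
$$
Z_\mu^A[F]=\E_0\big[F\,\e^{\int_0^{\tau_A}(\mu-V)}\big].
$$

\begin{lemma}\label{lemCross}
There are $c_1,C_1>0$ and, if $V(0)$ has no atom at zero, numbers $\beta_\delta>0$ with $\beta_\delta\to0$ as $\delta\downarrow0$, which depend only on $d$, $\kappa$ and the law of $V(0)$, with the following property. Fix $\delta>0$. Almost surely, for all large good $\ell$, all finite $A\supset B_\ell(0)$, all $\mu$ with
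\begin{equation}\label{mucond}
0\le\mu\le f(\ell)+g/4,\qquad\Lambda(A)\ge\mu+g/2,
\end{equation}
and all self-avoiding paths $\gamma$ with $n\ge\ell$ steps,
\begin{align}
Z^A_\mu[\Lcal=\gamma]&\le\e^{C_1\mu n}Z^A_0[\Lcal=\gamma],\label{cr1}\\
Z^A_\mu[\,|\Lcal|\ge n\,]&\le\e^{-c_1n},\label{cr2}\\
Z^A_\mu\big[\e^{\frac g4\int_0^{\tau_A}\chi};\,\Lcal=\gamma\big]&\le\e^{g\beta n/4}Z^A_\mu[\Lcal=\gamma].\label{cr3}
\end{align}
In \eqref{cr3}, $(\chi,\beta)$ may be $(1,C_1)$ or, if there is no atom at zero, $(1-\chi_\delta,\beta_\delta)$. For $\mu=0$, \eqref{cr2} holds without \eqref{mucond}.
\end{lemma}

\begin{proof}
{\it Step 1: local eigenvalues.} Put $j_k=\lfloor k^{1/8}/2\rfloor$, and fix $k_*$ with $j_{k_*}\ge j_0$. Let $\mathcal B_k(y)$ be the event $\{\Lambda(B_{k^2}(y))<f(j_k)\}$. By \eqref{up}, it has probability at most $Ck^{2d}2^{-dj_k}$. Let $S(y)$ be the largest $k\ge k_*$ for which it occurs, or $k_*$ if there is none. The field $S$ does not depend on $\ell$. For $L\ge k_*$ we have $S^2\1\{S>L\}\le\sum_{k>L}k^2\1_{\mathcal B_k}$, so Lemma~\ref{lemAnimal} gives
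\begin{equation}\label{avS}
\av(S^2)<\infty,\qquad\lim_{L\to\infty}\av\big(S^2\1\{S>L\}\big)=0 .
\end{equation}

Put $\mu'=\mu+g/4$, which is at most one for large $\ell$. We claim that
\begin{equation}\label{return}
\e^{\mu's}w_A(s,y,y)\le1\ \text{ for all }s,\qquad\e^{\mu's}w_A(s,y,y)\le C\e^{-\sqrt s/4}\ \text{ for }s>S(y).
\end{equation}
By \eqref{spec} and \eqref{mucond}, the left side is at most $\e^{-sg/4}$. This gives the first bound. It gives the second for $s>\ell^8$, because then $g\ge s^{-1/2}$. If $S(y)<s\le\ell^8$, let $k=\lceil s\rceil$, so that $j_0\le j_k<\ell$. Since $g\le f(j_k)-f(\ell)$, \eqref{good1} gives
$$
\Lambda(B_{k^2}(y))-\mu'\ge f(j_k)-f(\ell)-g/2\ge\tfrac12j_k^{-4}\ge8k^{-1/2}.
$$
The walk leaves $B_{k^2}(y)$ by time $k$ with probability at most $C\e^{-2k}$. So \eqref{return} follows from \eqref{spec}.

\smallskip
{\it Step 2: erasing loops.} Let $\gamma=(\gamma_0,\dots,\gamma_n)$ be a possible value of $\Lcal$, and let $A_i=A\setminus\{\gamma_0,\dots,\gamma_{i-1}\}$. For a potential $U\ge V-\mu'$, let $G^U_{A_i}$ be the Green function of $-\kappa\Delta+U$ in $A_i$. Successive last-exit decompositions give the standard formula (cf.~\cite[Chapter 9]{LL10})
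\begin{equation}\label{LE}
\E_0\big[\e^{-\int_0^{\tau_A}U};\,\Lcal=\gamma\big]=\kappa^n\prod_{i=0}^{n-1}G^U_{A_i}(\gamma_i,\gamma_i).
\end{equation}
We compare $U$ with $U'=U-u\chi$, where $u\ge0$, $0\le\chi\le1$ and $V-\mu'\le U'\le U\le V$. By the Feynman--Kac formula and the inequality $1-\e^{-v}\le v$,
$$
G^{U'}_{A_i}(y,y)-G^U_{A_i}(y,y)\le u\,\Theta_\chi(y),
$$
where
$$
\Theta_\chi(y)=\int_0^\infty s\,\e^{\mu's}\,\E_y\Big[\e^{-\int_0^sV};\,X_s=y,\ s<\tau_A,\ \int_0^s\chi>0\Big]\d s .
$$
Also $G^U_{A_i}(y,y)\ge1/(2d\kappa+\|V\|_\infty)$ for $y\in A_i$. So replacing $U$ by $U'$ multiplies \eqref{LE} by at most
\begin{equation}\label{factor}
\exp\Big(Cu\sum_{i<n}\Theta_\chi(\gamma_i)\Big).
\end{equation}

By \eqref{return}, $\Theta_1\le CS^2$. By \eqref{avS}, the factor \eqref{factor} is then at most $\e^{C_1un}$ for all large $n$, with $C_1$ deterministic. The choice $U=V$, $u=\mu$ gives \eqref{cr1}. The choice $U=V-\mu$, $u=g/4$ gives \eqref{cr3} for $\chi=1$.

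Now let $\chi=1-\chi_\delta=\1\{V\le\delta\}$. Suppose that $S(y)\le L$ and that $\chi$ vanishes on $B_{L^2}(y)$. Then the loops counted in $\Theta_\chi(y)$ either last longer than $L$ or leave $B_{L^2}(y)$ by time $L$. So in all cases
$$
\Theta_\chi(y)\le C\e^{-c\sqrt L}+CS(y)^2\1\{S(y)>L\}+CL^2\1\Big\{\min_{B_{L^2}(y)}V\le\delta\Big\}.
$$
If $V(0)$ has no atom at zero, then by \eqref{avS} and Lemma~\ref{lemAnimal} the quantity $\av$ of the right side tends to zero as first $\delta\downarrow0$ and then $L\to\infty$. This gives \eqref{cr3} with $\beta_\delta\to0$.

\smallskip
{\it Step 3: long paths.} Let $\sigma_n$ be the first time at which the walk has visited $n+1$ distinct sites. Keeping one holding time at each of the first $n$ of them gives
$$
\big\langle\E_0\big[\e^{-\int_0^{\sigma_n}V}\big]\big\rangle\le\Big\langle\frac{2d\kappa}{2d\kappa+V(0)}\Big\rangle^n=:\e^{-4c_1n}.
$$
By the Borel--Cantelli lemma, almost surely $Z^A_0[\,|\Lcal|\ge n\,]\le\e^{-3c_1n}$ for all large $n$ and all $A$. Since $C_1\mu\le c_1$ for large $\ell$, \eqref{cr2} follows from \eqref{cr1}.
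\end{proof}

\subsection{Proof of Proposition~\ref{propIsland}}

Let $\ell$ be good, and let $k$ be a large integer, to be fixed below. Put
$$
D=D_{\ell-1},\qquad r=2^{\ell-k},\qquad t=8r/g,\qquad j=\lceil3\log_2\ell\rceil .
$$
As $\ell\to\infty$, we have $\ell\asymp\log t$, $ct/(\log t)^4\le r=o(t)$ and $gr\ge ct/(\log t)^8$.

\smallskip
{\it Step 1: placing the island.} Consider the sites $z\in2^j\Z^d$ with $\alpha_0(z-rx)\le\eps r$. For large $k$, the cubes $I=z+D_j$ lie in $D$. Let $\mathcal G_z$ be the event
\begin{equation}\label{Gz}
\Lambda(I)\le f(\ell)+g/4,\qquad\Lambda(D\setminus I)\ge f(\ell)+g .
\end{equation}
The two conditions are independent. The first has probability at least $c2^{-(\ell-j)d}$, by \eqref{low} and because $4^{-j}\le\ell^{-6}$. The second has probability at least $\frac12$, because $f(\ell)+g$ is a median of $\Lambda(D)$. The events $\mathcal G_z$ are disjoint, so their union has probability at least $c2^{-kd}$, with $c$ independent of $k$.

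By \eqref{up}, with probability at least $1-2^{1-2kd}$ we have $\Lambda(D_{\ell+i})\ge f(\ell+2k+2i)$ for all $i\ge0$. By \eqref{good2}, this implies
\begin{equation}\label{far}
\Lambda(D_{\ell+i})\ge f(\ell)-7g\,2^{(k+i)/2},\qquad i\ge0 .
\end{equation}
For large fixed $k$, the probability that \eqref{far} and some $\mathcal G_z$ both occur is thus bounded away from zero as $\ell\to\infty$. So with positive probability they occur for infinitely many good $\ell$. We work along these $\ell$, and we put
$$
\mu=\Lambda(D)\le f(\ell)+g/4,\qquad A=D\setminus I,\qquad H=H_I .
$$
Then \eqref{mucond} holds and $\mu\to0$.

\smallskip
{\it Step 2: paths that avoid the island or leave $D$.} We claim that, for large $k$,
\begin{equation}\label{negl}
\E_0\big[\e^{-\int_0^tV};\,H>t\text{ or }\tau_D\le t\big]\le\e^{-\mu t-5r}.
\end{equation}
By \eqref{spec} and \eqref{Gz}, the paths that stay in $A$ contribute at most $|D|^{1/2}\e^{-\mu t-6r}$.

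For $i\ge0$ let $\mu_i=(f(\ell)-8g2^{(k+i)/2})_+$. By \eqref{far}, either $\mu_i=0$ or $\Lambda(D_{\ell+i-1})\ge\Lambda(D_{\ell+i})\ge\mu_i+g$. Consider the paths that by time $t$ have left $D_{\ell+i-1}$ but not $D_{\ell+i}$. By the strong Markov property, \eqref{spec} and \eqref{cr2}, they contribute at most
$$
|D_{\ell+i}|^{1/2}\e^{-\mu_it}Z_{\mu_i}^{D_{\ell+i-1}}[1]\le2^{(\ell+i)d/2}\exp\big(-tf(\ell)+64r2^{(k+i)/2}-c_1r2^{k+i-2}\big).
$$
For large $k$, the sum over $i$ is at most $\e^{-tf(\ell)-10r}\le\e^{-\mu t-8r}$. This proves \eqref{negl}.

\smallskip
{\it Step 3: growth on the island.} For $y\in I$ and $s\ge0$,
\begin{equation}\label{growth}
w_D(s,y)\le|D|^{1/2}\e^{-\mu s},\qquad w(s,y)\ge\e^{-C\ell^3}\e^{-\mu s}.
\end{equation}
The first bound is \eqref{spec}. For the second, let $\varphi>0$ be the $\ell^2$-normalised principal eigenfunction in $D$. Testing the eigenvalue equation against $\varphi\1_A$ gives
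$$
(\Lambda(A)-\mu)\|\varphi\1_A\|_2\le2d\kappa\|\varphi\1_I\|_2 .
$$
So $\|\varphi\1_I\|_2\ge cg$, and $\varphi(y_0)\ge\ell^{-C}$ for some $y_0\in I$. Since $\varphi\le1$, we have $w(s,y_0)\ge\e^{-\mu s}\varphi(y_0)$. Now use \eqref{harnack} and the fact that $I$ has side at most $2\ell^3$.

\smallskip
{\it Step 4: the cost of the journey.} Let $Z=Z^A_\mu[H<\tau_D]$ and $L_0=4/c_1$. By \eqref{cr1} and \eqref{cr2},
$$
Z\le\e^{C_1\mu L_0r}\sum_{y\in I}e_0(0,y)+\e^{-4r}.
$$
For large $k$, \eqref{cr2} also gives $Z\ge e_0(0,z)-Z_0^D[1]\ge e_0(0,z)-\e^{-4r}$. Since $\alpha_0(z)\le\frac32r$ and $\mu\to0$, \eqref{shape} yields
\begin{equation}\label{Z}
Z=\e^{-\alpha_0(z)+o(r)}.
\end{equation}
By \eqref{negl}, \eqref{growth} and the strong Markov property at $H$,
$$
w(t,0)\le\e^{-\mu t}\big(|D|^{1/2}Z+\e^{-5r}\big).
$$
Together with \eqref{Z} and the lower bound on $w(t,z)$ in \eqref{growth}, this proves \eqref{isl1}.

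\smallskip
{\it Step 5: the duration of the journey.} Define a probability measure on paths up to time $H$ by $\widetilde\P(F)=Z^{-1}Z^A_\mu[F;\,H<\tau_D]$. By \eqref{cr2} and \eqref{Z}, $\widetilde\P(|\Lcal|>L_0r)\le\e^{-2r}$. For $(\chi,\beta)$ as in \eqref{cr3}, the exponential Chebyshev inequality therefore gives
\begin{equation}\label{time}
\widetilde\P\Big(\int_0^H\chi>2\beta L_0r\Big)\le\e^{-2r}+\e^{-g\beta L_0r/4}\le\e^{-cgr}.
\end{equation}
Put $C_0=2C_1L_0$. The case $\chi=1$ reads $\widetilde\P(H>C_0r)\le\e^{-cgr}$. In particular $\widetilde\P(H\le t)\ge\frac12$, so \eqref{growth} gives $w(t,0)\ge\e^{-C\ell^3}\e^{-\mu t}Z$. Combining this with \eqref{negl} and the upper bound in \eqref{growth}, we obtain, for all $s\ge0$,
\begin{equation}\label{transfer}
\Q_t(H>s)\le\e^{C\ell^3}\,\widetilde\P(H>s)+\e^{-3r}.
\end{equation}
Since $\ell^3=o(gr)$, this proves \eqref{isl2}.

Finally, suppose that $V(0)$ has no atom at zero. Let $U=V-\lambda\chi_\delta\ge0$ and
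$$
s_0=\frac{\alpha_0(z)-\alpha[U](z)}\lambda+\beta_\delta L_0r .
$$
By \eqref{shape} for $U$ and by \eqref{Z},
$$
\widetilde\P\Big(\int_0^H\chi_\delta>s_0,\ H\le C_0r\Big)\le Z^{-1}\e^{\mu C_0r-\lambda s_0}\sum_{y\in I}e[U](0,y)=\e^{-\lambda\beta_\delta L_0r+o(r)}.
$$
Adding both cases of \eqref{time}, we find $\widetilde\P(H>s_0+2\beta_\delta L_0r)\le\e^{-cgr}$. By \eqref{transfer}, this proves \eqref{isl3} with $\eps_\delta=3\beta_\delta L_0$.\qed

\section{Proof of the converse results}\label{secConv}

\noindent Put $\rho_p(t,x)=m_p(t,x)/m_1(t,x)^p$ for $p>0$. For neighbours $x,y$ we have $m_p(t+1,x)\ge c\,m_p(t,y)$, and $m_1(t+1,x)\le Cm_1(t,y)$ by \eqref{harnack}. Hence $\rho_p(t+1,x)\ge c\rho_p(t,y)$. So for every $q>0$, the upper and lower limits of $t^{-1}(\log t)^q\log\rho_p(t,x)$ do not depend on $x$. By ergodicity they are almost surely constant, and it suffices to determine them on an event of positive probability.

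\subsection{Proof of Theorem~\ref{thmMom}(ii)}

Let $p>p_c$ and $\lambda=(p-1)a$. There is $x$ with $\alpha_0(x)=1$ and $\alpha_\lambda(x)<p$. Apply Proposition~\ref{propIsland}, with $\eps$ so small that $p\alpha_0(z)-\alpha_\lambda(z)\ge cr$. For $s\le t$, Jensen's inequality and the fact that $\eta(s,z)$ is an integer give
$$
m_p(t,0)\ge E_0\big[(\eta(s,z)\,m_1(t-s,z))^p\big]\ge m_1(s,0,z)\,m_1(t-s,z)^p .
$$
Divide by $m_1(t,0)^p$, use $w(t-s,z)\ge w(t,z)$, and integrate over $s\in[0,t]$. This gives
$$
t\,\rho_p(t,0)\ge\Big(\frac{w(t,z)}{w(t,0)}\Big)^p\int_0^t\e^{-\lambda s}w(s,0,z)\d s .
$$
The integral is at least $c\,e_\lambda(0,z)-\e^{-\lambda t}/\lambda$, which equals $\e^{-\alpha_\lambda(z)+o(r)}$ because $r=o(t)$. By \eqref{isl1}, $\rho_p(t,0)\ge\e^{cr}\ge\exp(ct/(\log t)^4)$ along the sequence of times in the proposition.\qed

\subsection{Proof of Theorem~\ref{thmSharp}(ii) and (iii)}

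We first find $\vartheta<1$, $x$ and $\eps<(1-\vartheta)/2$ such that, in Proposition~\ref{propIsland},
\begin{equation}\label{fast}
\Q_t(H_I>\vartheta r/a)\le\e^{-ct/(\log t)^8}.
\end{equation}
For (iii), put $a_0=1/C_0$ and $\vartheta=aC_0$, and use \eqref{isl2} with any $x$.

For (ii), let $\zeta=\frac14(1/a-1/a^*)>0$. By regularity, we can choose $\delta$ with $\eps_\delta<\zeta$ and $T_\delta^-=T_\delta^+$. Since $\alpha[V+\lambda\chi_\delta]\le\alpha_\lambda$ for $\lambda>0$, we have $T_\delta^+\le1/a^*$. Hence there are $x$ with $\alpha_0(x)=1$ and $\lambda\in(0,\delta)$ such that
$$
\frac{\alpha_0(x)-\alpha[V-\lambda\chi_\delta](x)}\lambda<\frac1{a^*}+\zeta .
$$
For small $\eps$, the time appearing in \eqref{isl3} is then at most $(1/a^*+3\zeta)r=(1/a-\zeta)r$. So \eqref{fast} holds with $\vartheta=1-a\zeta$.

Let $\mathcal V$ be the event that some particle visits $I$ by time $\vartheta r/a$. Freezing particles when they enter $I$ and taking the first moment, we get
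$$
P_0(\mathcal V)\le\E_0\big[\e^{\int_0^{H_I}\xi};\,H_I\le\vartheta r/a\big]\le\e^{\vartheta r}\sum_{y\in I}e_0(0,y)\le\e^{(\vartheta-1+\eps)r+o(r)}\le\e^{-cr}.
$$
On $\mathcal V^{\rm c}$, the ancestral line of every particle alive at time $t$ avoids $I$ up to time $\vartheta r/a$. The many-to-one formula gives $E_0[\eta(t);\mathcal V^{\rm c}]\le m_1(t,0)\,\Q_t(H_I>\vartheta r/a)$. By the Cauchy--Schwarz inequality and \eqref{fast},
$$
\rho_{1/2}(t,0)\le P_0(\mathcal V)^{1/2}+\Q_t(H_I>\vartheta r/a)^{1/2}\le\e^{-ct/(\log t)^8}.
$$
So $\liminf_{t\to\infty} t^{-1}(\log t)^9\log\rho_{1/2}(t,0)=-\infty$ with positive probability, and hence almost surely. Choose $t_n\ge n$ with $\rho_{1/2}(t_n,0)\le\exp(-t_n/(\log t_n)^9)$. Markov's inequality and the Borel--Cantelli lemma give \eqref{deficit}.\qed

\smallskip
Survival has positive probability, by the proof of Lemma~\ref{lemSurv}. Comparing (iii) with Theorem~\ref{thmKS} therefore shows that $a^*\ge a_0>0$.

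\subsection{Proof of Theorem~\ref{thmSharp}(i)}\label{secOne}

Let $d=1$. The ratio $h^+(y)=e_0(y,n)/e_0(0,n)$ does not depend on $n\ge y\vee0$, and it defines an element of $\Hcal$. It tends to infinity at $+\infty$ and to zero at $-\infty$. Define $h^-$ symmetrically. The solutions of $\Acal h=ah$ form a two-dimensional space, so $\Hcal$ is the segment between $h^+$ and $h^-$. By Jensen's inequality and \eqref{condmean},
$$
\limsup_{t\to\infty}E_0\Big[1\wedge\frac{\eta(t)}{m_1(t,0)}\Big]\le E_0\big[1\wedge\big(W_s(h^+)+W_s(h^-)\big)\big],\qquad s\ge0 .
$$
By symmetry, it suffices to show that $W_s=W_s(h^+)$ tends to zero.

Let $\Q$ be the law of the walk whose density with respect to $\P_0$ up to time $s$ is $\e^{-\int_0^sV}h^+(X_s)$. Put $Y_s=\e^{-as}h^+(X_s)$. On the event $\{\sup_uW_u\le L\}$, the value of $Y$ along every ancestral line stays at most $L$. So the many-to-one formula gives
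$$
E_0\big[W_s;\ \sup\nolimits_uW_u\le L\big]\le\Q\big(\sup\nolimits_{u\le s}Y_u\le L\big).
$$
Since $\sup_uW_u<\infty$, Fatou's lemma shows that $W_s\to0$ provided that $\sup_sY_s=\infty$, $\Q$-almost surely.

Under $\Q$, the times $H_n-H_{n-1}$, $n\ge1$, are finite and independent, with Laplace transforms $\lambda\mapsto e_\lambda(n-1,n)/e_0(n-1,n)$. The ergodic theorem gives $\alpha_\lambda(1)=-\langle\log e_\lambda(0,1)\rangle$, so $\alpha_0'(1)=\langle\Q[H_1]\rangle$ by monotone convergence. Under the joint law of environment and walk,
$$
S_n=\log Y_{H_n}=\sum_{i=1}^n\big(-\log e_0(i-1,i)-a(H_i-H_{i-1})\big)
$$
is thus a sum of a stationary ergodic sequence. Its mean is $\alpha_0(1)-a\alpha_0'(1)$, which is nonnegative because $a\le a^*$. If $a<a^*$, then $S_n\to\infty$ and we are done.

Let $a=a^*$. The event that $S^*=\sup_{n\ge0}S_n$ is finite is invariant under the shift $\theta$. Suppose that it has probability one. The variable $S^*-S^*\circ\theta-S_1$ is nonnegative, and its ergodic averages $(S^*-S^*\circ\theta^n-S_n)/n$ tend to zero in probability. So it vanishes, and $S_n=S^*-S^*\circ\theta^n$ is tight.

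On the other hand, given $\Xi$, the time $H_n$ is the sum of the first holding times at $0,\dots,n-1$ and of an independent remainder. These holding times are independent exponential variables with rates in $[2\kappa,2\kappa+\|V\|_\infty]$. By the central limit theorem, $\Q(|S_n|\le L)\to0$ for every $L$. This contradicts tightness, so $S^*=\infty$ almost surely.\qed

\subsection{Proof of Proposition~\ref{propUnb}}

For each $z$, Lemma~\ref{lemRatio} with $a=\infty$ gives
$$
\frac{m_1(t-1,z)}{m_1(t,0)}\le\frac{m_1(t-1,z)}{m_1(\frac12,0,z)\,m_1(t-\frac12,z)}\longrightarrow0 .
$$
The population at time one is finite, so $E_0[\eta(t)\,|\,\Fcal_1]/m_1(t,0)\to0$ almost surely. By Jensen's inequality and bounded convergence, $E_0[1\wedge(\eta(t)/m_1(t,0))]\to0$.\qed

\end{document}
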